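\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[letterpaper]{geometry}
\usepackage[breaklinks=true]{hyperref}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\halpha}{\check{\alpha}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{pro}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{re}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the classification of faces]{A short proof of the
classification of faces of highest weight modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

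\begin{abstract}
Dhillon and Khare [\textit{Adv.~Math.} 2017] classified the faces of the
convex hull of the weights of an arbitrary highest weight module over a
Kac--Moody algebra. We give a short, self-contained proof of their
theorem. The main observation is that one cannot leave a face with a
dominant interior point by adding a simple root, except by leaving the
convex hull altogether. Every weight in such a face can therefore be
raised to the highest weight inside the face, and this identifies the
face. We also recover the dimensions, inclusions and stabilizers of all
faces.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\textit{In what follows, $\g$ is any complex Kac--Moody algebra,
symmetrizable or not, and $V$ is any nonzero highest weight $\g$-module.
We write $\lambda$ for the highest weight, $I$ for the set of nodes of
the Dynkin diagram, and $W$ for the Weyl group.}

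This note concerns the faces of $\conv V$, the convex hull of the set
$\wt V$ of weights of $V$. Some faces are easy to write down. For
$J \subset I$, let $\fl_J$ be the subalgebra generated by the Cartan
subalgebra $\h$ and the Chevalley generators $e_j, f_j$, $j \in J$. Put
\begin{equation}\label{Estandard}
\wt_J V := \wt U(\fl_J) V_\lambda, \qquad F_J := \conv \wt_J V.
\end{equation}
We call the sets $F_J$ the \emph{standard faces}.

When $\g$ is semisimple and $V$ is finite-dimensional, every face is a
$W$-translate of a standard one, by work of Satake \cite{Sat},
Borel--Tits \cite{BT}, Vinberg \cite{Vin} and Casselman \cite{Cas}.
Khare--Ridenour \cite{KR} and Khare \cite{Kh1} extended this to many
infinite-dimensional modules in finite type. In infinite type, Li, Li and
Mokler \cite{LLM} classified the faces of the convex hull of a Weyl group
orbit in the Tits cone, which covers integrable $V$. The theorem for all
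$\g$ and $V$ is due to Dhillon and Khare \cite{DK}.

The classical method takes a linear functional that cuts out the face and
moves it into the dominant chamber. As explained in \cite{DK}, this breaks
down in infinite type: $\conv V$ need not be polyhedral or even closed,
and a functional need not lie in the Tits cone. We know of two arguments
that handle the general case.
\begin{enumerate}[(i)]
\item The proof in \cite{DK} is an induction on the rank. It replaces
$\conv V$ by a tangent cone, identifies that cone with the convex hull of
a parabolic Verma module, and finds a lattice point in the interior of the
face by approximation and dilation. It then builds a neighborhood of this
point from a family of simplices. It relies on the Integrable Slice and
Ray Decompositions of \cite{DK2}, and through them on the description of
the weights of integrable modules in \cite[\S 11.2]{Kac}.

\item Teja \cite[Theorems A and B]{Teja} classifies a class of subsets of
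$\wt V$ and $\conv V$ that is \textit{a priori} larger than the class of
faces. This stronger result is obtained by a long combinatorial argument
in eleven steps.
\end{enumerate}

The proof given here is direct. Move an interior point $x$ of a face $F$
into the dominant chamber. If $x$ can be pushed within $\conv V$ in the
direction of a simple root $\alpha_i$, then it can also be pushed in the
direction $-\alpha_i$. For an integrable node this takes one reflection,
and for the other nodes it takes a short induction. It follows that if
$\mu \in F$ and $\mu + \alpha_i \in \conv V$, then $\alpha_i$ is parallel
to $F$ and $\mu + \alpha_i \in F$. Since every weight is joined to
$\lambda$ by steps of this kind, $F$ is standard.

No auxiliary module or induction on the rank is needed, and neither is a
formula for $\wt V$ or $\conv V$. From representation theory we use only
the three elementary facts in Lemma \ref{Lweights}.

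\section{Statement of results}

Let $I_V$ be the set of $i \in I$ for which $f_i$ is locally nilpotent on
$V$, and let $W_{I_V}$ be the group generated by the corresponding simple
reflections. Call $x \in \h^*$ \emph{dominant} if
$(\halpha_j, x) \in \R^{\geqslant 0}$ for all $j \in I_V$. Faces are
nonempty but are not assumed to be exposed, and \emph{interior} always
means relative interior. The main theorem is \cite[Theorem 2.1]{DK}.

\begin{theo}[Dhillon--Khare]\label{Tfaces}\hfill
\begin{enumerate}
\item For every $J \subset I$, the set $F_J$ is an exposed face of
$\conv V$.
\item A face of $\conv V$ is standard if and only if it has a dominant
interior point.
\item The group $W_{I_V}$ permutes the faces of $\conv V$, and each orbit
contains exactly one standard face.
\end{enumerate}
\end{theo}

The use of a dominant interior point goes back to Vinberg \cite{Vin}, and
our proof of uniqueness in (3) is that of \cite[\S 4]{DK}. The set of
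simple roots parallel to a face also plays a central role in Mokler's
study of invariant subcones of the Tits cone \cite{Mok}. Our contribution
is the raising argument of Proposition \ref{Pkey}, which shows that these
roots determine the face.

To describe the inclusions between faces, we follow \cite[\S 5]{DK} and
call a node $j$ \emph{active} if $j \notin I_V$ or
$(\halpha_j, \lambda) \neq 0$. For $K \subset I$, let $K^\perp$ be the set
of inactive nodes outside $K$ that are adjacent to no node of $K$. For
$J \subset I$, let $J_{\min}$ be the union of those connected components
of $J$ that contain an active node, and let
$J_{\max} := J_{\min} \sqcup (J_{\min})^\perp$. Then
$J_{\min} \subset J \subset J_{\max}$.

\begin{theo}[Dhillon--Khare]\label{Tincl}
Let $J, J' \subset I$ and $w \in W_{I_V}$.
\begin{enumerate}
\item The affine hull of $F_J$ is
$\lambda + \sum_{j \in J_{\min}} \R \alpha_j$.
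\item We have $F_J \subset F_{J'}$ if and only if $J_{\min} \subset J'$,
and $F_J = F_{J'}$ if and only if $J_{\min} \subset J' \subset J_{\max}$.
\item We have $F_J \subset w F_{J'}$ if and only if $J_{\min} \subset J'$
and $w \in W_{I_V \cap J_{\max}} W_{I_V \cap J'}$. In particular, the
stabilizer of $F_J$ in $W_{I_V}$ is $W_{I_V \cap J_{\max}}$.
\end{enumerate}
\end{theo}

Since $w F_J$ and $w (\wt_J V) = w F_J \cap \wt V$ determine each other,
this contains \cite[Theorem 2.2]{DK}. For earlier cases see
Cellini--Marietti \cite{CM} and Khare \cite{Kh2} in finite type, and
\cite{LLM} for integrable modules. Together, the two theorems determine
the face poset of $\conv V$.

\subsection*{Organization of the paper}

Section \ref{Sprelim} collects textbook facts. Theorem \ref{Tfaces} is
proved in Section \ref{Sfaces}, and Theorem \ref{Tincl} in Section
\ref{Sincl}.

\section{Notation and preliminaries}\label{Sprelim}

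\subsection{Roots and weights}

Our reference is \cite{Kac}. The simple roots $\alpha_i$ are linearly
independent, and their pairings $a_{ji} = (\halpha_j, \alpha_i)$ with the
simple coroots satisfy $a_{jj} = 2$ and $a_{ji} \in \Z^{\leqslant 0}$ for
$i \neq j$. Distinct nodes $i,j$ are adjacent if $a_{ji} \neq 0$. The
simple reflections act by $s_j x = x - (\halpha_j, x) \alpha_j$. For
$J \subset I$ we put $\pi_J := \{ \alpha_j : j \in J \}$ and
$W_J := \langle s_j : j \in J \rangle$. We write $\R \pi_J$,
$\Z^{\geqslant 0} \pi_J$, and so on, for the sets of linear combinations
with the indicated coefficients.

\begin{lem}\label{Lweights}\hfill
\begin{enumerate}
\item We have $\wt V \subset \lambda - \Z^{\geqslant 0} \pi_I$ and
$\wt_J V = \wt V \cap (\lambda + \R \pi_J)$. If $\mu \neq \lambda$ is a
weight, then $\mu + \alpha_i$ is a weight for some $i \in I$.
\item If $j \in I_V$, then $(\halpha_j, \lambda) \in \Z^{\geqslant 0}$ and
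$s_j$ preserves $\wt V$.
\item If $i \notin I_V$, then
$\lambda - \Z^{\geqslant 0} \alpha_i \subset \wt V$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v$ span $V_\lambda$. The vectors $f_{i_1} \cdots f_{i_n} v$ span $V$,
and those with all $i_k \in J$ span $U(\fl_J) V_\lambda$. If such a vector
is nonzero and $n \geqslant 1$, then $f_{i_2} \cdots f_{i_n} v \neq 0$.
This gives (1). For $j \in I_V$, both $e_j$ and $f_j$ are locally
nilpotent on $V$, so (2) follows from the representation theory of
$\mathfrak{sl}_2$. Finally, $\operatorname{ad} f_i$ is locally nilpotent
on $\g$, so the vectors killed by a power of $f_i$ form a submodule of
$V$. For $i \notin I_V$ this submodule is proper, so it does not contain
$v$. This gives (3).
\end{proof}

From now on $P := \conv V$. It is a $W_{I_V}$-stable subset of the real
affine space $E := \lambda + \R \pi_I$. Define affine coordinates $c_i$
and the \emph{depth} $d$ on $E$ by
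\[
x = \lambda - \sum_{i \in I} c_i(x) \alpha_i, \qquad
d(x) := \sum_{i \in I} c_i(x),
\]
and put $\supp(\lambda - x) := \{ i : c_i(x) \neq 0 \}$. The $c_i$ are
nonnegative on $P$ and take integer values on $\wt V$. For $j \in I_V$,
the function $(\halpha_j, -)$ is real on $E$, and $s_j$ changes only the
$j$th coordinate:
\begin{equation}\label{Ereflect}
c_j(s_j x) = c_j(x) + (\halpha_j, x).
\end{equation}

\subsection{The dominant chamber}

The next lemma is the usual statement that the dominant chamber is a
fundamental domain \cite[Proposition 3.12]{Kac}. We recall the proof in
our setting.

\begin{lem}\label{Lchamber}
Let $x \in E$ and $w \in W_{I_V}$. If $x$ and $wx$ are both dominant, then
$w$ is a product of reflections $s_j$ with $j \in I_V$ and
$(\halpha_j, x) = 0$. In particular, $wx = x$.
\end{lem}

\begin{proof}
Write $w = s_{j_1} \cdots s_{j_n}$ with all $j_k \in I_V$ and $n$ minimal.
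By the exchange property \cite[Lemma 3.10]{Kac}, the roots
$\gamma_k := s_{j_1} \cdots s_{j_{k-1}} \alpha_{j_k}$ are positive.
Telescoping gives $x - wx = \sum_k (\halpha_{j_k}, x) \gamma_k$. Hence
$d(wx) \geqslant d(x)$, with equality only if every $(\halpha_{j_k}, x)$
vanishes. Exchanging the roles of $x$ and $wx$ shows that equality holds.
\end{proof}

\subsection{Convexity}

A \emph{face} of $P$ is a nonempty convex subset $F \subset P$ that
contains every segment of $P$ whose interior it meets. We write $\aff F$
for its affine hull. The following elementary facts hold for any face $F$,
whether or not $P$ is closed; see \cite[\S\S 6, 18]{Roc}.
\begin{enumerate}[(C1)]
\item $F$ has an interior point. If $x$ is one and $\mu \in F$, then
$x = (1 - \epsilon) y + \epsilon \mu$ for some $y \in F$ and
$0 < \epsilon < 1$.
\item $F = P \cap \aff F$, and $F = \conv (F \cap \wt V)$.
\item A face that contains an interior point of $F$ contains $F$.
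\end{enumerate}

\section{Classification of faces}\label{Sfaces}

The affine function $\sum_{i \notin J} c_i$ is nonnegative on $P$ and
vanishes at $\lambda$, so its zero locus in $P$ is an exposed face. By
(C2) and Lemma \ref{Lweights}(1), this face is $F_J$:
\begin{equation}\label{Eface}
F_J = P \cap (\lambda + \R \pi_J).
\end{equation}
In particular, $F_J$ is stable under $W_{I_V \cap J}$ by \eqref{Ereflect}.
The substance of Theorem \ref{Tfaces} is the following converse.

\begin{pro}\label{Pkey}
Let $F$ be a face with a dominant interior point, and let $K$ be the set
of $i \in I$ such that $\alpha_i$ is parallel to $\aff F$. Then
$\aff F = \lambda + \R \pi_K$ and $F = F_K$.
\end{pro}

We first show that one can always move down in the non-integrable
directions. The induction is modeled on the proof of
\cite[Proposition 11.3(a)]{Kac}. When $V$ is integrable, the lemma is not
needed.

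\begin{lem}\label{Ldown}
Let $B := \R^{\geqslant 0} \pi_{I \setminus I_V}$. Then $P - B \subset P$.
\end{lem}

\begin{proof}
By convexity it is enough to show that $\mu - B \subset P$ for each weight
$\mu$. We use induction on $d(\mu)$. The case $\mu = \lambda$ follows from
Lemma \ref{Lweights}(3) and convexity. Otherwise, choose $j$ such that
$\mu + \alpha_j$ is a weight, and let $k \geqslant 1$ be the largest
integer such that $\nu := \mu + k \alpha_j$ is a weight. By induction,
$\nu - B \subset P$. If $j \notin I_V$, then $\mu - B \subset \nu - B$ and
we are done.

Suppose $j \in I_V$, and let $\beta \in B$. Since $s_j \mu$ is a weight,
the maximality of $k$ gives $(\halpha_j, \mu) \geqslant -k$. Also
$(\halpha_j, \beta) \leqslant 0$. Hence
\[
(\halpha_j, \nu - \beta) \geqslant (\halpha_j, \mu) + 2k \geqslant k.
\]
So $\mu - \beta = (\nu - \beta) - k \alpha_j$ lies on the segment joining
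the points $\nu - \beta$ and $s_j(\nu - \beta)$ of $P$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pkey}]
Let $x$ be a dominant interior point of $F$. We claim that
\begin{equation}\label{Eraise}
\mu \in F \ \text{ and } \ \mu + \alpha_i \in P
\quad \Longrightarrow \quad
i \in K \ \text{ and } \ \mu + \alpha_i \in F.
\end{equation}
Write $x = (1 - \epsilon) y + \epsilon \mu$ as in (C1). Replacing $\mu$ by
$\mu + \alpha_i$ shows that $x + \epsilon \alpha_i \in P$. But $P$ also
contains a point $x - \delta \alpha_i$ with $\delta > 0$. For
$i \notin I_V$ this follows from Lemma \ref{Ldown}. For $i \in I_V$, as
$x$ is dominant, we may take
\[
s_i (x + \epsilon \alpha_i)
= x - \bigl( \epsilon + (\halpha_i, x) \bigr) \alpha_i .
\]
The face $F$ contains $x$, so it contains the whole segment from
$x - \delta \alpha_i$ to $x + \epsilon \alpha_i$. Thus $i \in K$, and
$\mu + \alpha_i \in P \cap \aff F = F$. This proves \eqref{Eraise}.

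By Lemma \ref{Lweights}(1), any weight in $F$ can be raised to $\lambda$
through weights of $V$, adding one simple root at a time. By
\eqref{Eraise}, this chain stays in $F$ and uses only roots in $\pi_K$.
Since $F$ is the convex hull of the weights it contains, we obtain
$\lambda \in F \subset \lambda + \R \pi_K$. The definition of $K$ now
gives $\aff F = \lambda + \R \pi_K$, and $F = F_K$ follows from (C2) and
\eqref{Eface}.
\end{proof}

It remains to move points into the dominant chamber.

\begin{lem}\label{Lmove}
If $x \in F_J$, then $ux$ is dominant for some $u \in W_{I_V \cap J}$.
\end{lem}

\begin{proof}
Write $x = \sum_k t_k \mu_k$ as a convex combination of weights, with all
$t_k > 0$. For $u \in W_{I_V \cap J}$, the depth
$d(ux) = \sum_k t_k d(u \mu_k)$ lies in $\sum_k t_k \Z^{\geqslant 0}$.
This set has finitely many elements below any bound, so we may choose $u$
such that $y := ux \in F_J$ has least depth. Now apply \eqref{Ereflect}.
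For $j \in I_V \cap J$ we get
$(\halpha_j, y) = d(s_j y) - d(y) \geqslant 0$. For
$j \in I_V \setminus J$ we have $c_j(y) = 0$, so
$(\halpha_j, y) = c_j(s_j y) \geqslant 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tfaces}]
Part (1) was shown at the start of this section. Lemma \ref{Lmove},
applied to an interior point of $F_J$, gives a dominant interior point of
$u F_J = F_J$. Together with Proposition \ref{Pkey}, this proves (2).

The group $W_{I_V}$ preserves $P$, so it permutes the faces. Given a face
$F$, apply Lemma \ref{Lmove} with $J = I$ to an interior point of $F$.
This yields a translate $uF$ with a dominant interior point, and $uF$ is
standard by (2).

For uniqueness, suppose $F_J = w F_{J'}$ with $w \in W_{I_V}$, and let $x$
be a dominant interior point of $F_J$. Then $w^{-1} x$ is interior to
$F_{J'}$. By Lemma \ref{Lmove}, $u w^{-1} x$ is dominant for some
$u \in W_{I_V \cap J'}$, and by Lemma \ref{Lchamber} it equals $x$. Thus
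$x$ is also interior to $u F_{J'} = F_{J'}$, and $F_J = F_{J'}$ by (C3).
\end{proof}

\begin{re}
The induction in Lemma \ref{Ldown} remains valid with $P$ replaced by any
$W_{I_V}$-stable convex set containing $\lambda - B$. Hence $P$ is the
smallest such set:
\[
\conv V = \conv \bigcup_{w \in W_{I_V}} w (\lambda - B).
\]
This recovers the Ray Decomposition of \cite{DK2}, and with it the fact
that $\conv V$ depends only on $\lambda$ and $I_V$.
\end{re}

\section{Dimensions, inclusions and stabilizers}\label{Sincl}

We need one more observation. Let $x \in P$ and $j \in I_V$, and suppose
$c_j(x) = 0$. Then
$(\halpha_j, x) = (\halpha_j, \lambda) + \sum_{i \neq j} |a_{ji}|\, c_i(x)$
is a sum of nonnegative terms. So in this situation
\begin{equation}\label{Eperp}
(\halpha_j, x) = 0 \quad \Longleftrightarrow \quad
j \in \bigl( \supp (\lambda - x) \bigr)^\perp .
\end{equation}

\begin{proof}[Proof of Theorem \ref{Tincl}]
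Fix a dominant interior point $x$ of $F_J$. By Proposition \ref{Pkey},
$\aff F_J = \lambda + \R \pi_K$ for some $K \subset J$. For $i \in K$, the
function $c_i$ is nonnegative and nonconstant on $F_J$, so $c_i(x) > 0$.
Hence $\supp(\lambda - x) = K$.

(1) We must show that $K = J_{\min}$. Let $j \in J \setminus K$, so that
$c_j$ vanishes on $F_J$. Then $\lambda - \alpha_j$ is not a weight, so
$j \in I_V$ by Lemma \ref{Lweights}(3). As $s_j x \in F_J$, Equation
\eqref{Ereflect} gives $(\halpha_j, x) = 0$, whence $j \in K^\perp$ by
\eqref{Eperp}. Thus $K$ contains every active node of $J$, and every node
of $J$ adjacent to a node of $K$. This shows $J_{\min} \subset K$.

For the opposite inclusion we argue as in \cite[Lemma 11.2]{Kac}. It is
enough to show that every weight in $F_J$ lies in $F_{J_{\min}}$. Let
$\mu$ be a counterexample of least depth, and choose $j$ such that
$\nu := \mu + \alpha_j$ is a weight. Then $j \in J$ and $\nu \in F_J$. By
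minimality $\nu \in F_{J_{\min}}$, and so
$j \in J \setminus J_{\min} \subset (J_{\min})^\perp$. Therefore
$j \in I_V$, $c_j(\nu) = 0$, and $(\halpha_j, \nu) = 0$ by \eqref{Eperp}.
But then $s_j \mu = \nu + \alpha_j$ is a weight whose $j$th coordinate is
$-1$, which is impossible.

(2) The first equivalence follows from (1) and \eqref{Eface}. By (1) and
(C2), we have $F_J = F_{J'}$ if and only if $J_{\min} = J'_{\min}$. If
this holds, then
$J_{\min} = J'_{\min} \subset J' \subset J'_{\max} = J_{\max}$.
Conversely, if $J_{\min} \subset J' \subset J_{\max}$, then the nodes of
$J' \setminus J_{\min}$ are inactive and not adjacent to $J_{\min}$, so
$J'_{\min} = J_{\min}$.

(3) The group $W_{I_V \cap J_{\max}}$ preserves $F_{J_{\max}} = F_J$, and
$W_{I_V \cap J'}$ preserves $F_{J'}$. Together with (2), this shows that
the two conditions are sufficient.

Conversely, suppose $F_J \subset w F_{J'}$. Then $w^{-1} x \in F_{J'}$, so
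by Lemma \ref{Lmove} the point $u w^{-1} x \in F_{J'}$ is dominant for
some $u \in W_{I_V \cap J'}$. By Lemma \ref{Lchamber} this point is $x$,
whence $J_{\min} = \supp(\lambda - x) \subset J'$. By the same lemma,
$w u^{-1}$ is a product of reflections $s_j$ with $j \in I_V$ and
$(\halpha_j, x) = 0$. Each such $j$ lies in $J_{\min}$ or, by
\eqref{Eperp}, in $(J_{\min})^\perp$. So $w \in W_{I_V \cap J_{\max}} u$,
as required. Taking $J' = J$ gives the stabilizer.
\end{proof}

\begin{thebibliography}{88}

\bibitem{BT}
Armand Borel and Jacques Tits.
\newblock Groupes r\'eductifs.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 27:55--150, 1965.

\bibitem{Cas}
William A.~Casselman.
\newblock Geometric rationality of Satake compactifications.
\newblock In {\em Algebraic groups and Lie groups}, Austral. Math. Soc.
Lect. Ser.~9, pages 81--103. Cambridge Univ. Press, 1997.

\bibitem{CM}
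Paola Cellini and Mario Marietti.
\newblock Root polytopes and Borel subalgebras.
\newblock {\em Int. Math. Res. Not. IMRN}, (12):4392--4420, 2015.

\bibitem{DK}
Gurbir Dhillon and Apoorva Khare.
\newblock Faces of highest weight modules and the universal Weyl
polyhedron.
\newblock {\em Adv. Math.}, 319:111--152, 2017. arXiv:1611.00114.

\bibitem{DK2}
Gurbir Dhillon and Apoorva Khare.
\newblock The weights of simple modules in Category $\mathcal{O}$ for
Kac--Moody algebras.
\newblock arXiv:1606.09640.

\bibitem{Kac}
Victor G.~Kac.
\newblock {\em Infinite-dimensional Lie algebras}.
\newblock Cambridge University Press, third edition, 1990.

\bibitem{Kh1}
Apoorva Khare.
\newblock Faces and maximizer subsets of highest weight modules.
\newblock {\em J. Algebra}, 455:32--76, 2016.

\bibitem{Kh2}
Apoorva Khare.
\newblock Standard parabolic subsets of highest weight modules.
\newblock {\em Trans. Amer. Math. Soc.}, 369(4):2363--2394, 2017.

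\bibitem{KR}
Apoorva Khare and Tim Ridenour.
\newblock Faces of weight polytopes and a generalization of a theorem of
Vinberg.
\newblock {\em Algebr. Represent. Theory}, 15(3):593--611, 2012.

\bibitem{LLM}
Zhenheng Li, Zhuo Li, and Claus Mokler.
\newblock Infinite-dimensional reductive monoids associated to highest
weight representations of Kac--Moody groups.
\newblock arXiv:1511.07697, 2015.

\bibitem{Mok}
Claus Mokler.
\newblock Invariant convex subcones of the Tits cone of a linear Coxeter
group.
\newblock arXiv:1511.05899, 2015.

\bibitem{Roc}
R.~Tyrrell Rockafellar.
\newblock {\em Convex analysis}.
\newblock Princeton University Press, 1970.

\bibitem{Sat}
Ichir\^o Satake.
\newblock On representations and compactifications of symmetric Riemannian
spaces.
\newblock {\em Ann. of Math. (2)}, 71:77--110, 1960.

\bibitem{Teja}
G.~Krishna Teja.
\newblock Weak faces of highest weight modules and root systems.
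\newblock arXiv:2106.14929, 2021.

\bibitem{Vin}
Ernest B.~Vinberg.
\newblock Some commutative subalgebras of a universal enveloping algebra.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 54(1):3--25, 1990.

\end{thebibliography}
\end{document}
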